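\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\gf}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SU}{\operatorname{SU}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cory}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{constructions}[subsection]{Constructions}
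\theoremstyle{remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Non-discrete Hofer length spectra]
{On the Hofer length spectrum of closed symplectic manifolds: non-discreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hofer length spectrum of a closed symplectic manifold can be dense in an interval, in every even dimension at least four. The proofs use Hamiltonian fibrations over the sphere and K\"ahler forms on blown-up K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(M,\om)$ be a closed connected symplectic manifold. Recall that the {\em Hofer length} \cite{H} of a path in $\Ham(M,\om)$ generated by a Hamiltonian $H_t$ is
$$
\int_0^1\bigl(\max_M H_t-\min_M H_t\bigr)\,dt .
$$
For $\gamma\in\pi_1(\Ham(M,\om))$, let $\nu(\gamma)$ be the infimum of the lengths of the loops representing $\gamma$. The set of all the numbers $\nu(\gamma)$ is called the {\em length spectrum} of $(M,\om)$, see \cite{P}.

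These numbers appear in the work of Lalonde and McDuff on geodesics of the Hofer metric \cite{LM}, where it matters whether $0$ is an isolated point of the spectrum. The analogous set for a closed Riemannian or Finsler manifold is discrete. This leads to the following question.

\begin{question}\label{q:main}
Is the length spectrum of every closed symplectic manifold a discrete subset of $\R$?
\end{question}

Our main result gives a negative answer.

\begin{theorem}\label{T:main}
Let $\alpha$ be an irrational number and let $L>6$. There is a K\"ahler form on a K3 surface blown up at two points whose length spectrum contains the set
$$
(2\Z+2\alpha\Z)\cap(6,L).
$$
In particular, this spectrum is dense in the interval $[6,L]$.
\end{theorem}

There are simply connected examples with the same property in all higher dimensions (see Corollary~\ref{c:dim}). Dimension four is the least possible.

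\begin{example}
The group $\Ham$ of a closed surface of positive genus is simply connected, so the spectrum is $\{0\}$. For the sphere of area $a$ we have $\pi_1(\Ham)=\Z/2$, and the spectrum is $\{0,a\}$, see \cite{LM,P}.
\end{example}

Exact values of $\nu$ have come mainly from circle actions. McDuff and Slimowitz \cite{MSl} proved that a semifree Hamiltonian circle action minimizes length in its homotopy class, and McDuff and Tolman \cite{MT} weakened the assumption on the action. The general lower bound comes from holomorphic sections of Hamiltonian fibrations and goes back to Seidel \cite{S1}, Lalonde--McDuff--Polterovich \cite{LMP} and Polterovich \cite{P}. To our knowledge, no closed manifold with a non-discrete length spectrum was known.

\medskip
Our loops are obtained by moving the center of a blow-up over a $2$-sphere. Classes of this kind were studied by K\c edra \cite{K} and McDuff \cite{M1}, and McDuff considered Seidel elements of loops on blow-ups in \cite{M2}. Here we find their exact length when the spheres have self-intersection $-2$. For two such spheres of area $\la$ and blow-ups of size $1$, the length is $2\la+4$. An estimate with a bounded error would say nothing about Question~\ref{q:main}, so both the upper and the lower bound have to be sharp.

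We then show that a dense set of values of $\la$ occurs in a single symplectic manifold. For this we use an irrational K\"ahler class and pass through complex structures without curves. That idea is borrowed from the work on ball packings by Latschev, McDuff and Schlenk \cite{LMS} and by Entov and Verbitsky \cite{EV}.

The theorem does not decide whether the spectrum can accumulate at $0$. Nor does it decide whether the spectrum is discrete when $[\om]$ is rational.

\medskip
Throughout the paper the function $\pi|z|^2$ on $\C$ generates the flow $e^{2\pi it}$. The {\em size} of a blow-up is the area of a line in the exceptional divisor. We normalize $dd^c$ so that $dd^c\log|f|^2$ is the divisor of $f$, and we identify $H_2$ and $H^2$ of a closed oriented $4$-manifold.

\section{Hamiltonian fibrations over the sphere}\label{S:fib}

\begin{df}[\cite{LMP,MS,P}]
Let $\gf=\{\gf_t\}$ be a based loop in $\Ham(M^{2n},\om)$. Using $\gf$ as a clutching function we get a bundle $M\to P_\gf\to S^2$. Up to isomorphism it depends only on the homotopy class of $\gf$.
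\begin{itemize}
\item The {\em coupling class} is the unique $u\in H^2(P_\gf;\R)$ which restricts to $[\om]$ on the fiber and satisfies $u^{n+1}=0$.
\item A symplectic form on $P_\gf$ is {\em adapted} if it restricts to $\om$ on every fiber and induces the orientation given by the fiber and the base.
\item A point $x$ fixed by all $\gf_t$ defines a section of $P_\gf$, denoted by $\sigma_x$.
\end{itemize}
\end{df}

Let $\beta$ be the pull-back to $P_\gf$ of an area form of total area $1$ on $S^2$. Adding a positive multiple of $\beta$ to an adapted form gives an adapted form. After a large multiple is added, any two adapted forms are joined by a segment of adapted forms. So the Gromov--Witten invariants of $P_\gf$ are well defined.

We call a Hamiltonian {\em normalized} if it has zero mean at each time. With the appropriate orientation of the base, the following holds; see \cite{P}, \cite[Section 9.6]{MS} and \cite[Section 2]{MT}.

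\begin{theorem}\label{T:fib}
Let $H_t$ be the normalized Hamiltonian of the loop $\gf$.
\begin{enumerate}
\item[(i)] For every $c>\int_0^1\max H_t\,dt$ the class $u+c[\beta]$ contains an adapted form.
\item[(ii)] If $x$ is fixed by all $\gf_t$, then $u(\sigma_x)=-\int_0^1H_t(x)\,dt$.
\item[(iii)] If moreover $H_t=H_t(x)+\pi\sum k_j|w_j|^2$ in Darboux coordinates at $x$, where $k_j\in\Z$, then the $w_j$-axis gives a summand of degree $k_j$ in the normal bundle of $\sigma_x$.
\end{enumerate}
\end{theorem}

\begin{cory}\label{c:lower}
Let $x$ be fixed by all $\gf_t$, and suppose that some genus zero Gromov--Witten invariant of $P_\gf$ in the class of $\sigma_x$ is non-zero. Then the normalized Hamiltonian $F_t$ of any loop homotopic to $\gf$ satisfies
$$
\int_0^1\max F_t\,dt\ \ge\ \int_0^1H_t(x)\,dt .
$$
\end{cory}

\begin{proof}
The two loops define the same fibration with the same coupling class. For $c>\int\max F_t\,dt$, take an adapted form in the class $u+c[\beta]$ and an almost complex structure tamed by it. The class of $\sigma_x$ is represented by a holomorphic stable map. Hence $u(\sigma_x)+c>0$, and we apply Theorem~\ref{T:fib}(ii).
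\end{proof}

\section{Loops supported near a $(-2)$-sphere}\label{S:loops}

Fix real numbers $\la>1$ and $\rho>1$.

\begin{constructions}\label{constr}
(a) Divide the shell $\{\la\le\pi|z|^2\le\la+2\rho\}\subset\C^2$ by $\pm1$ and collapse the Hopf circles on both boundary components. This symplectic cut is a closed toric $4$-manifold $\ov V(\la,\rho)$. Its moment map and moment polygon are
$$
r=\tfrac12(\pi|z|^2-\la),\quad y=\pi|z_2|^2;
\qquad 0\le r\le\rho,\quad 0\le y\le\la+2r .
$$
It is the second Hirzebruch surface. The sphere $C=\{r=0\}$ has area $\la$ and self-intersection $-2$, and the fibers have area $\rho$. Put
$$
C_\infty=\{r=\rho\},\qquad V(\la,\rho)=\{r<\rho\},\qquad B=\{r+y\le1\}.
$$
Then $B\subset V(\la,\rho)$ is a symplectic ball of capacity $1$. Its center $p=\{r=y=0\}$ lies on $C$.

\medskip
(b) The group $\SU(2)$ acts on $V(\la,\rho)$ preserving $r$. An element $\xi$ of its Lie algebra has the Hamiltonian $\mu_\xi(z)=\frac12\langle-i\xi z,z\rangle$. We identify $\SU(2)$ with the unit quaternions so that $\mathbf i=\operatorname{diag}(i,-i)$. Choose a smooth path $q_s$, $0\le s\le 1$, of unit imaginary quaternions from $\mathbf i$ to $-\mathbf i$, and put
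$$
g_s(t)=e^{\pi tq_s}\,e^{\pi t\mathbf i},\qquad 0\le t\le1 .
$$
Each $g_s$ is a based loop of speed at most $2\pi$. Moreover, $g_0(t)=e^{2\pi t\mathbf i}$ and $g_1$ is constant.

A {\em cutoff} is a smooth function $s:[0,\rho]\to[0,1]$ which equals $0$ near $[0,1]$ and equals $1$ near $\rho$. Given a cutoff, we put
$$
G_t(r)=g_{s(r)}(t),\qquad \xi_t(r)=\partial_tG_t\cdot G_t^{-1},\qquad
K_t(z)=\mu_{\xi_t(r(z))}(z).
$$
The Hamiltonian $K_t$ has compact support in $V(\la,\rho)$. Let $\psi_t$ be its flow.
\end{constructions}

Cutting off by a function of the norm of the moment map is familiar from Seidel's treatment of squared Dehn twists \cite{S2}.

\begin{lemma}\label{L:loop}
The path $\psi$ is a loop. It can be contracted through compactly supported Hamiltonian loops which preserve $C$. Furthermore, $|K_t|\le\la+2r$ everywhere, and $K_t=\la+2r-2y$ near $\{r\le1\}$.
\end{lemma}

\begin{proof}
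The function $r$ generates the flow $e^{\pi it}$. So the Hamiltonian vector field of $K_t$ is
$$
\xi_t(r)z+\pi i\,\mu_{\partial_r\xi_t(r)}(z)\,z .
$$
It preserves $r$, and hence $\psi_t(z)=e^{i\vartheta_t}G_t(r)z$, where
$$
\partial_t\vartheta_t=\pi\,\mu_{\partial_r\xi_t}(G_tz)=\pi\,\mu_{G_t^{-1}(\partial_r\xi_t)G_t}(z).
$$
Since $G_t^{-1}(\partial_r\xi_t)G_t=\partial_t(G_t^{-1}\partial_rG_t)$ and $G_0\equiv 1$, we obtain
$$
\psi_t(z)=\exp\bigl(\pi i\,\mu_{G_t^{-1}\partial_rG_t}(z)\bigr)\,G_t(r)z .
$$
Now $G_1\equiv1$, so $\psi_1$ is the identity.

The same computation applies with $s$ replaced by $b+(1-b)s$ for $b\in[0,1]$. This gives the contraction. Finally, $|\xi_t|\le2\pi$ implies $|K_t|\le\pi|z|^2=\la+2r$. Where $s=0$, we have $K_t=\pi(|z_1|^2-|z_2|^2)=\la+2r-2y$.
\end{proof}

Let $W$ be the symplectic blow-up of $V(\la,\rho)$ along $B$. Its exceptional sphere is $E=\{r+y=1\}$. Near $B$ the loop $\psi$ is a circle in the torus. Therefore $K_t$ descends to $W$ and generates a compactly supported loop there.

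Let $x\in E$ be the point where $(r,y)=(1,0)$. There are Darboux coordinates at $x$ with $\pi|w_1|^2=r+y-1$ and $\pi|w_2|^2=y$. In these coordinates
\begin{equation}\label{eq:weights}
E=\{w_1=0\},\qquad K_t=\la+2+2\pi|w_1|^2-4\pi|w_2|^2 .
\end{equation}

We shall also need a complex structure on the model.

\begin{lemma}\label{L:flat}
The manifold $\ov V(\la,\rho)$ has a torus invariant compatible complex structure which is the standard one on a neighborhood of the ball $B$.
\end{lemma}

\begin{proof}
The moment polygon is given by $\ell_j\ge0$, where
$$
\ell_1=r,\quad \ell_2=y,\quad \ell_3=\rho-r,\quad \ell_4=\la+2r-y .
$$
We use the following criterion of Abreu \cite{A}. A function $\Phi$ on the polygon is the symplectic potential of an invariant compatible complex structure provided that $\Phi-\frac12\sum\ell_j\log\ell_j$ is smooth, the Hessian of $\Phi$ is positive definite in the interior, and $\ell_1\ell_2\ell_3\ell_4\det\operatorname{Hess}\Phi$ is smooth and positive on the closed polygon.

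The functions $\ell_3$ and $\ell_4$ exceed some $\epsilon>0$ on the triangle $r+y\le1$. Choose a smooth convex function $\chi$ on $(0,\infty)$ with $\chi''(t)=1/(2t)$ near $0$ and $\chi(t)=0$ for $t\ge\epsilon$. Then
$$
\Phi=\tfrac12(r\log r+y\log y)+\chi(\ell_3)+\chi(\ell_4)
$$
satisfies the criterion. Near the triangle it is the potential of the flat $\C^2$.
\end{proof}

\section{K\"ahler forms on blown-up K3 surfaces}\label{S:k3}

Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice. A {\em root} is a vector of $\Lambda$ of square $-2$. Let $\PP$ be the set of pairs $(\ka,[\Om])$ with $\ka\in\Lambda_\R$ and $[\Om]\in\mathbb P(\Lambda_\C)$ such that
$$
\ka^2>0,\qquad \Om^2=0,\qquad \Om\cdot\ov\Om>0,\qquad \ka\cdot\Om=0,
$$
and such that no root is orthogonal to both $\ka$ and $\Om$. The last condition removes a locally finite union of submanifolds of codimension $3$. So $\PP$ has two components, and they are exchanged by $\Om\mapsto\ov\Om$. We fix one of them and call it $\PP^+$.

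The following facts can be found in \cite[Chapter VIII]{BHPV}.

\begin{theorem}\label{T:k3}
The space $\PP$ is the base of a smooth family of marked K3 surfaces. The fiber $S$ over $(\ka,[\Om])$ has period $[\Om]$, and $\ka$ is a K\"ahler class on it. Furthermore:
\begin{enumerate}
\item[(i)] $\Pic S=\Lambda\cap\Om^\perp$, and a root in $\Pic S$ which is positive on $\ka$ is effective;
\item[(ii)] an irreducible curve in $S$ has square at least $-2$, and in the case of equality it is smooth and rational;
\item[(iii)] a real $(1,1)$-class is K\"ahler if it has positive square and is positive on $\ka$ and on all smooth rational curves.
\end{enumerate}
\end{theorem}

Fix $\alpha$ and $L$ as in Theorem~\ref{T:main}. Let $e_j,f_j$ be the standard basis of the $j$-th copy of $U$. From now on
$$
\ka=f_1+\alpha f_2+\sqrt L\,(e_3+f_3),\qquad \ka^2=2L .
$$
Let $\DD=\{[\Om]:(\ka,[\Om])\in\PP^+\}$. This is the complement of a locally finite union of complex hypersurfaces in a bounded symmetric domain, so it is connected.

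\begin{df}
A K\"ahler surface is {\em admissible} if it is the blow-up at two distinct points of a K3 surface parametrized by $\DD$, and its K\"ahler class is $\wt\ka=\ka-E-E'$. Here $E$ and $E'$ are the exceptional curves.
\end{df}

\begin{prop}\label{p:unique}
Any two admissible surfaces are symplectomorphic.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the space of triples $(S,p,p')$, where $S$ is parametrized by $\DD$ and $p,p'\in S$ are distinct. This is a connected manifold, and it carries the family of the corresponding blow-ups. Let $\mathcal N_0\subset\mathcal N$ be the set where $\wt\ka$ is a K\"ahler class. The class $\wt\ka$ is of type $(1,1)$ on every fiber, so $\mathcal N_0$ is open by the Kodaira--Spencer stability theorem.

Since $\alpha$ is irrational, no non-zero vector of $\Lambda$ is proportional to $\ka$. Hence every such vector is orthogonal to $\Om$ only along a complex hypersurface of $\DD$, possibly empty. Thus the set $\mathcal N_1\subset\mathcal N$ where $\Pic S=0$ is the complement of countably many submanifolds of codimension $2$. It is therefore dense and connected.

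By the theorem of Buchdahl and Lamari \cite{B,La}, a real $(1,1)$-class on a compact K\"ahler surface is K\"ahler if it has positive square, is positive on some K\"ahler class, and is positive on all curves. Over $\mathcal N_1$ the only curves in the blow-up are $E$ and $E'$, and $\wt\ka$ takes the value $1$ on both. Also $\wt\ka^2=2L-2>0$, and $\wt\ka$ is positive on the K\"ahler class $\ka-\epsilon(E+E')$ for small $\epsilon>0$. Hence $\mathcal N_1\subset\mathcal N_0$, and so $\mathcal N_0$ is path connected.

Join the two given surfaces by a smooth path in $\mathcal N_0$. By stability and convexity, their K\"ahler forms extend to a smooth family of K\"ahler forms in the constant class $\wt\ka$. Moser's theorem completes the proof.
\end{proof}

Now take integers $k,l$ such that $\la=k+l\alpha$ satisfies
\begin{equation}\label{eq:range}
6<2\la+4<L .
\end{equation}
Choose a root $a$ in the first copy of $E_8(-1)$ and a root $a'$ in the second copy. Put
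$$
A=a+ke_1+le_2,\qquad A'=a'+ke_1+le_2 .
$$
These are orthogonal roots, and $\ka\cdot A=\ka\cdot A'=\la$.

\begin{lemma}\label{L:surface}
There is a K3 surface $S$ parametrized by $\DD$ in which $A$ and $A'$ are the classes of disjoint smooth rational curves $C$ and $C'$. For some $\rho_+>1$ the class $\ka-\rho_+(A+A')$ is K\"ahler on $S$.
\end{lemma}

\begin{proof}
The real span $\Pi$ of $\ka,A,A'$ has signature $(1,2)$. For a very general period $\Om$ orthogonal to $\Pi$ we have $\Lambda\cap\Om^\perp=\Lambda\cap\Pi$. Suppose that $c\ka+mA+m'A'\in\Lambda$. Its coefficients at $f_1$ and $f_2$ are $c$ and $c\alpha$, and so $c=0$. Its $E_8$-components then show that $m,m'\in\Z$. Thus $\Lambda\cap\Pi=\Z A\oplus\Z A'$.

The only roots of this lattice are $\pm A$ and $\pm A'$, and none of them is orthogonal to $\ka$. After conjugating $\Om$ if necessary, we get a point of $\DD$. By Theorem~\ref{T:k3}, the classes $A$ and $A'$ are effective on the corresponding surface $S$, and every irreducible curve in $S$ has one of these two classes. This gives $C$ and $C'$.

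The class $\ka-\rho_+(A+A')$ takes the value $\la+2\rho_+$ on both curves. Its square is $2L-4\rho_+\la-4\rho_+^2$, and its product with $\ka$ is $2L-2\rho_+\la$. By \eqref{eq:range}, these numbers are positive for $\rho_+$ close to $1$.
\end{proof}

Choose $1<\rho_-<\rho<\rho_+$. We give $\ov V=\ov V(\la,\rho)$ the K\"ahler structure of Lemma~\ref{L:flat} and denote its form by $\eta$. Its open subset $V=\{r<\rho_-\}$ is symplectically $V(\la,\rho_-)$.

\begin{lemma}\label{L:glue}
The surface $S$ has a K\"ahler form $\om_S$ in the class $\ka$ for which $C$ and $C'$ have disjoint neighborhoods isomorphic to $V$ as K\"ahler manifolds.
\end{lemma}

\begin{proof}
Let $\om_+$ be a K\"ahler form in the class $\ka-\rho_+(A+A')$. We modify it in a small neighborhood of $C$. The curve $C'$ is treated in the same way.

As a complex manifold, $\ov V\setminus C_\infty$ is the total space of $\OO(-2)$. Let $\theta$ be the pull-back to $\ov V$ of the Fubini--Study form of area $1$ on the base. Let $\tau$ be the logarithm of the standard Hermitian norm on $\OO(-2)$. Then $dd^c\tau=\theta$ away from $C\cup C_\infty$.

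Evaluating on $C$ and on a fiber, we see that $[\eta]=\rho\,[C]+(\la+2\rho)[\theta]$. By the $dd^c$-lemma and the Poincar\'e--Lelong formula, away from $C\cup C_\infty$ we have
$$
\eta=dd^cw,\qquad w=(\la+2\rho)\tau-g .
$$
Here $g$ is smooth on $\ov V\setminus C$ and tends to $-\infty$ along $C$. In particular, $g$ is bounded above on $\ov V$ and is bounded near $C_\infty$.

By Grauert's theorem \cite{G}, a neighborhood of $C$ in $S$ is biholomorphic to a neighborhood of the zero section in $\OO(-2)$. After shrinking and dilating, we may take this neighborhood to be $N=\{\tau<1\}$. It is a resolution of a Stein neighborhood of a rational singularity, so $H^1(N,\OO)=0$. Since $\om_+$ has area $\la+2\rho_+$ on $C$, we can write on $N\setminus C$
$$
\om_+=dd^cw_+,\qquad w_+=(\la+2\rho_+)\tau+g_+ ,
$$
with $g_+$ smooth on $N$.

Let $\delta_R$ be the dilation of the fibers with $\tau\circ\delta_R=\tau+R$. Put $b=\rho_+-\rho>0$ and
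$$
w_R=w\circ\delta_R-(\la+2\rho+b)R .
$$
Then
$$
w_R-w_+=-b(R+2\tau)-g\circ\delta_R-g_+ .
$$
Choose $\tau_0$ with $V\subset\{\tau<\tau_0\}$. For large $R$, the right hand side is greater than $1$ on $\{\tau\le\tau_0-R\}$ and less than $-1$ on $\{-1\le\tau\le0\}$.

On $\{\tau\le0\}\setminus C$ take a regularized maximum of $w_R$ and $w_+$, see \cite[Lemma I.5.18]{D}. It is smooth and strictly plurisubharmonic. Its $dd^c$ equals $\delta_R^*\eta$ on $\{\tau\le\tau_0-R\}$ and equals $\om_+$ near $\{\tau=0\}$. So it extends to a K\"ahler form on $S$, and $\delta_R^{-1}$ is the required embedding of $V$.

After both modifications, the class of the form differs from $[\om_+]$ by a linear combination of $A$ and $A'$. It takes the value $\la$ on $C$ and on $C'$, and hence it equals $\ka$.
\end{proof}

Let $B,B'\subset S$ be the two copies of the ball from \ref{constr}(a), with centers $p\in C$ and $p'\in C'$. We denote by $X_\la$ the symplectic blow-up of $(S,\om_S)$ along $B$ and $B'$.

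\begin{cory}\label{c:same}
The manifolds $X_\la$, for all $\la\in\Z+\alpha\Z$ satisfying \eqref{eq:range}, are symplectomorphic to one and the same admissible surface.
\end{cory}

\begin{proof}
By Lemma~\ref{L:flat}, slightly larger balls are embedded both symplectically and holomorphically. In this situation the symplectic blow-up is symplectomorphic to the complex blow-up at $p,p'$ with a K\"ahler form \cite{MP}. The class of this form is $\wt\ka$. Now apply Proposition~\ref{p:unique}.
\end{proof}

\section{Holomorphic sections}\label{S:gw}

Define a Hamiltonian $H_t$ on $S$ to be $K_t$ on the copy of $V$ around $C$, to be $-K_{1-t}$ on the copy around $C'$, and to be zero elsewhere. By Lemma~\ref{L:loop}, it generates a contractible loop $\Psi$ in $\Ham(S,\om_S)$. It also descends to $X_\la$ and generates a loop $\gf$ there.

The set of cutoffs is convex, so the class $\gamma_\la\in\pi_1(\Ham(X_\la))$ of $\gf$ does not depend on the cutoff. Let $x\in E$ and $x'\in E'$ be the two copies of the fixed point from \eqref{eq:weights}. Then
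\begin{equation}\label{eq:values}
H_t(x)=\la+2,\qquad H_t(x')=-\la-2 .
\end{equation}

In this section we compute the Gromov--Witten invariant of $P_\gf$ in the class of $\sigma_x$. The section $\sigma_p$ turns out to cover $C$ with degree $-1$. So we first move to a K3 surface on which $-A$ is effective.

\begin{lemma}\label{L:proj}
There is a projective K3 surface $S_1$ parametrized by $\PP^+$ in which $-A$ and $A'$ are the classes of disjoint smooth rational curves $D$ and $D'$.
\end{lemma}

\begin{proof}
Put $h=e_3+f_3$ and $\ka_1=h+\frac1{10}(A-A')$. Take a very general period $\Om$ orthogonal to $h,A,A'$. Then $\Lambda\cap\Om^\perp=\Z h\oplus\Z A\oplus\Z A'$.

Let $v=jh+mA+m'A'$ be a non-zero vector of this lattice with $v^2\ge-2$, that is, with $m^2+m'^2\le j^2+1$. We have
$$
\ka_1\cdot v=2j+\tfrac15(m'-m).
$$
If $j\neq0$, then $|m'-m|\le2|j|$, and so $|\ka_1\cdot v|\ge\frac85$. If $j=0$, then $v$ is $\pm A$ or $\pm A'$, and $|\ka_1\cdot v|=\frac15$.

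Hence $(\ka_1,[\Om])\in\PP^+$, after conjugating $\Om$ if necessary. The corresponding surface is projective because $h^2>0$. The roots $-A$ and $A'$ are effective and have area $\frac15$, the least possible area of a curve. So they are represented by irreducible curves.
\end{proof}

Let $\Gamma,\Gamma'\subset S_1\times\CP^1$ be the graphs of isomorphisms $\CP^1\to D$ and $\CP^1\to D'$. Let $Y$ be the blow-up of $S_1\times\CP^1$ along $\Gamma\cup\Gamma'$, with exceptional divisors $\EE$ and $\EE'$. There is a unique class $\sigma\in H_2(Y)$ such that
\begin{equation}\label{eq:class}
\sigma\mapsto[\Gamma]\in H_2(S_1\times\CP^1),\qquad
\sigma\cdot\EE=2,\qquad\sigma\cdot\EE'=0 .
\end{equation}

\begin{lemma}\label{L:deform}
The manifold $P_\gf$ with an adapted form is symplectically deformation equivalent to the projective threefold $Y$. The equivalence takes the class of $\sigma_x$ to $\sigma$.
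\end{lemma}

\begin{proof}
The loop $\Psi$ acts on $B$ and $B'$ by unitary rotations. Hence $P_\gf$ is the symplectic blow-up of size $1$ of $P_\Psi$ along the sections $\sigma_p$ and $\sigma_{p'}$, for an adapted form with large area of the base. Replacing $B$ and $B'$ by concentric balls, we can deform this size to be as small as we wish.

The contraction from Lemma~\ref{L:loop} identifies $P_\Psi$ with $S\times S^2$. The coupling class becomes the pull-back of $\ka$. If $o$ is a point outside both copies of $V$, then $\sigma_o$ becomes a constant section. The sections $\sigma_p$ and $\sigma_{p'}$ become the graphs of maps $f:S^2\to C$ and $f':S^2\to C'$. We have $H_t(p)=\la$, $H_t(p')=-\la$ and $H_t(o)=0$. So Theorem~\ref{T:fib}(ii) gives
$$
\ka\cdot[f]=u(\sigma_p)-u(\sigma_o)=-\la,\qquad \ka\cdot[f']=\la .
$$
Therefore $[f]=-A$ and $[f']=A'$.

A path in $\PP^+$ gives a diffeomorphism $S\cong S_1$ preserving the markings. It also gives a path of symplectic forms from $\om_S$ to a K\"ahler form of $S_1$. Since $S$ is simply connected, $f$ and $f'$ are homotopic to the parametrizations of $D$ and $D'$. The diagonal in $S\times S$ has codimension $4$, so for generic homotopies the two graphs remain disjoint.

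If the area of $S^2$ is large enough, the graphs are symplectic throughout this deformation. Blowing them up with a small size gives a deformation from $P_\gf$ to $Y$.

The section $\sigma_x$ projects to $\sigma_p$ and does not meet the second exceptional divisor. It lies in the first exceptional divisor, whose normal bundle has degree $2$ on it by \eqref{eq:weights} and Theorem~\ref{T:fib}(iii). So its class satisfies \eqref{eq:class}.
\end{proof}

We use two standard facts about Gromov--Witten invariants. For a projective manifold, the symplectic invariants agree with the algebraic ones \cite{LT}. If the moduli space of stable maps is smooth, then its virtual class is the Euler class of the obstruction bundle \cite{BF}.

\begin{prop}\label{p:gw}
We have $c_1(Y)\cdot\sigma=0$, and the genus zero Gromov--Witten invariant of $Y$ in the class $\sigma$ equals $-1$.
\end{prop}

\begin{proof}
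Let $Q=D\times\CP^1$. The curve $\Gamma$ is a divisor of bidegree $(1,1)$ in $Q$. So the proper transform $\wt Q\subset Y$ is isomorphic to $Q$. Its normal bundle is
$$
\mathcal L=\OO(-2,0)\otimes\OO(-\Gamma)=\OO(-3,-1).
$$

Consider a genus zero stable map in the class $\sigma$. Its image in $S_1$ is connected and carries an effective cycle of class $[D]$. Since $D^2<0$, this image is $D$. Thus the image in $S_1\times\CP^1$ is a curve of bidegree $(1,1)$ in $Q$.

It follows that the image cycle in $Y$ consists of a lift of that curve, possibly together with some fibers of $\EE\to\Gamma$. The lift is either a curve of bidegree $(1,1)$ in $\wt Q$, or a section of $\EE\to\Gamma$ different from $\wt Q\cap\EE$. We intersect these curves with $\EE$.
\begin{itemize}
\item A curve of bidegree $(1,1)$ in $\wt Q$ has intersection number $\Gamma\cdot\Gamma=2$.
\item A fiber of $\EE$ has intersection number $-1$.
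\item A section of $\EE$ is given by a line subbundle of the normal bundle $TS_1|_D$ of $\Gamma$, and its intersection number is the degree of that subbundle. The subbundle $TD$ gives $\wt Q\cap\EE$. Any other subbundle maps non-trivially to $TS_1|_D/TD=\OO(-2)$, so it has degree at most $-2$.
\end{itemize}
Since $\sigma\cdot\EE=2$, the stable maps in the class $\sigma$ are exactly the inclusions of the curves $Z\subset\wt Q$ of bidegree $(1,1)$. They have no automorphisms and are parametrized by $\CP^3$. In particular,
$$
c_1(Y)\cdot\sigma=c_1(Q)\cdot Z+\deg\mathcal L|_Z=4-4=0 .
$$

Let $\mathcal Z\subset Q\times\CP^3$ be the universal curve. It gives the exact sequence
$$
0\to\OO(-4,-2)\boxtimes\OO(-1)\to\OO(-3,-1)\boxtimes\OO\to\mathcal L|_{\mathcal Z}\to0 .
$$
The bundle $\OO(-3,-1)$ has no cohomology on $Q$. The only cohomology of $\OO(-4,-2)$ is $H^2\cong\C^3$. Hence $H^0(Z,\mathcal L)=0$ for every $Z$, and the spaces $H^1(Z,\mathcal L)$ form the bundle $\OO(-1)^{\oplus3}$ over $\CP^3$.

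Also $H^1(Z,TQ)=0$, because $TQ$ is globally generated and $Z$ has arithmetic genus zero. Therefore the infinitesimal deformations of $Z$ in $Y$ are those in $\wt Q$, and the moduli space is the smooth variety $\CP^3$. Its obstruction bundle is $\OO(-1)^{\oplus3}$, which has Euler number $-1$.
\end{proof}

\section{Non-discrete length spectra}\label{S:spectra}

We can now compute the length of the class $\gamma_\la$.

\begin{prop}\label{p:length}
We have $\nu(\gamma_\la)=2\la+4$.
\end{prop}

\begin{proof}
Given a small $\epsilon>0$, choose the cutoff to be equal to $1$ for $r\ge1+\epsilon$. Then $K_t$ vanishes for $r\ge1+\epsilon$, and Lemma~\ref{L:loop} gives $|H_t|\le\la+2+2\epsilon$. Thus $\nu(\gamma_\la)\le2\la+4$.

Conversely, let $F_t$ be the normalized Hamiltonian of any loop in the class $\gamma_\la$. Let $m$ be the mean value of $H$ over $X_\la\times[0,1]$. By Lemma~\ref{L:deform} and Proposition~\ref{p:gw}, Corollary~\ref{c:lower} applies to $\gf$ and $x$. Together with \eqref{eq:values} it gives
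$$
\int_0^1\max F_t\,dt\ \ge\ \la+2-m .
$$

The reversed loop $\gf_{1-t}$ is generated by $-H_{1-t}$. This is the loop of Section~\ref{S:gw} with the roles of $C$ and $C'$ exchanged, and the arguments of that section apply equally with $A$ and $A'$ exchanged. So Corollary~\ref{c:lower} applies to the reversed loop, the point $x'$ and the Hamiltonian $-F_{1-t}$. We get
$$
-\int_0^1\min F_t\,dt\ \ge\ \la+2+m .
$$
Adding the two inequalities, we obtain $\nu(\gamma_\la)\ge2\la+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Every element of $(2\Z+2\alpha\Z)\cap(6,L)$ has the form $2\la+4$, where $\la\in\Z+\alpha\Z$ satisfies \eqref{eq:range}. By Proposition~\ref{p:length}, it belongs to the length spectrum of $X_\la$. By Corollary~\ref{c:same}, all the manifolds $X_\la$ are symplectomorphic to a single admissible surface $X$. The length spectrum is invariant under symplectomorphisms, so the spectrum of $X$ contains all these numbers.
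\end{proof}

\begin{cory}\label{c:dim}
For every $n\ge2$ and every $L>6$ there is a closed simply connected K\"ahler manifold of real dimension $2n$ whose length spectrum is dense in $[6,L]$.
\end{cory}

\begin{proof}
Take $X\times\CP^{n-2}$ and the loops $\gf\times\mathrm{id}$. They have the same lengths as the loops $\gf$. The associated fibration is deformation equivalent to $Y\times\CP^{n-2}$.

The moduli space in the class $(\sigma,0)$ is $\CP^3\times\CP^{n-2}$, and its obstruction bundle is pulled back from $\CP^3$. Consider the invariant with one marked point, required to lie over given points of $\CP^1$ and of $\CP^{n-2}$. It equals $-1$. So the proof of Proposition~\ref{p:length} applies without change.
\end{proof}

\begin{cory}
The length spectrum of a closed symplectic manifold need not be a closed subset of $\R$.
\end{cory}

\begin{proof}
The group $\Ham(X)$ is separable, metrizable and locally contractible in the $C^\infty$-topology. Hence its fundamental group is countable, and so is the length spectrum. A closed set which is dense in an interval is uncountable.
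\end{proof}

\end{document}
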